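\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Optimal regularity in KAM theory]{Small divisors in $L^1$, unipotent flows and optimal regularity in KAM theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A small perturbation of a constant Diophantine vector field on $\T^d$ can be linearized after adding a constant. We show that the $\tau+1$ derivatives consumed by the small divisors need only be controlled in $L^1$. For every frequency vector we determine the Besov spaces in which the theorem holds with a $C^1$ conjugacy. For vectors of constant type and $d\ge3$ we also determine those in which it holds with a topological conjugacy. In particular it holds in $W^{d,p}$ for all $p>1$, and fails in $W^{d,1}$ and in the Zygmund class of order $d$. The counterexamples rely on the non-divergence of unipotent flows on the space of lattices. Finally, perturbations with random Fourier signs may have $d/2$ fewer derivatives, both for vector fields and for Hamiltonians perturbed by a potential.
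\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is twofold. We first find the regularity that is really needed for the local linearization of vector fields on the torus. We then show that random perturbations can be linearized far below this threshold.

Khanin, Lopes Dias and Marklof \cite[Theorem 1.1]{KLM} prove by renormalization the following statement, which goes back to Arnold \cite{Ar} and Moser \cite{Mo}. If $\omega\in\R^d$ is Diophantine and $f$ is a small real analytic vector field on $\T^d=\R^d/\Z^d$, then for some $c\in\R^d$ the flow of $\omega+f+c$ is conjugate to that of $\omega$. We ask in which norms it suffices that $f$ be small.

Throughout, $d\ge2$, the coordinates of $\omega$ are rationally independent, and time is scaled so that $|\omega|=1$. The vector $\omega$ is \emph{Diophantine with exponent $\tau$} if $|k\cdot\omega|\,|k|^{\tau}$ is bounded away from zero on $\Z^d-\{0\}$. Necessarily $\tau\ge d-1$, and $\omega$ is \emph{of constant type} if one can take $\tau=d-1$. More generally, call a sequence $(\Psi_j)_{j\geq0}$ \emph{admissible} if, for some constant $\Lambda$,
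\begin{equation}\label{adm}
\Psi_j\le\Psi_{j+1}\le\Lambda\Psi_j,\qquad |k\cdot\omega|^{-1}\le\Psi_j\quad\text{for }0<|k|_\infty\le2^j .
\end{equation}
The basic example is $\Psi_j=C2^{j\tau}$.

Fix an even $\varphi\in C_c^\infty((-1,1)^d)$ equal to $1$ on $[-\frac12,\frac12]^d$. Let $S_j$ multiply the Fourier coefficient $f_k$ by $\varphi(2^{-j}k)$, and put $\Delta_0=S_0$, $\Delta_j=S_j-S_{j-1}$. The norm of the Besov space $B^s_{p,q}$ is the $\ell^q$ norm of the sequence $2^{js}\|\Delta_jf\|_{L^p}$. We always take $s>0$ and $1\le p,q\le\infty$, and denote dual exponents by $p',q'$.

A continuous $f\colon\T^d\to\R^d$ is \emph{linearizable} if there are $c\in\R^d$ and a homeomorphism $h$, homotopic to the identity, such that the integral curves of $\omega+f+c$ are exactly the curves $t\mapsto h(\theta+t\omega)$. It is \emph{$C^1$-linearizable} if moreover $h$ is $C^1$ and $|Dh-I|\le\frac12$.

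\begin{theorem}\label{main}
Let $(\Psi_j)$ be admissible and $b_j=2^j\Psi_j\|\Delta_jf\|_{L^p}$. There is $\eps>0$, independent of $f$, such that the following holds.
\begin{itemize}
\item[(i)] If $p=1$ and $\sum b_j\le\eps$, then $f$ is continuous and $C^1$-linearizable.
\item[(ii)] If $p>1$ and $\sum b_j^2\le\eps^2$, then $f$ is continuous and linearizable. Both $h$ and $h^{-1}$ belong to $W^{1,r}$ for all $r<\infty$, and so are H\"older with every exponent less than one.
\end{itemize}
\end{theorem}

For exponent $\tau$, part (i) asks for smallness in $B^{\tau+1}_{1,1}$, which contains $W^{s,1}$ for all $s>\tau+1$. Part (ii) covers $W^{\tau+1,p}$ for all $p>1$ when $\tau$ is an integer. For constant type, (i) admits vector fields that are not even H\"older continuous. The next result shows that these hypotheses are the right ones.

\begin{theorem}\label{sharp}
{\rm(i)} For every $\omega$, all small $f\in B^s_{p,q}$ are $C^1$-linearizable if and only if the sequence
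\[
a_j=2^{j(1-s)}\max\{|k\cdot\omega|^{-1}:2^{j-1}<|k|_\infty\le2^j\}
\]
belongs to $\ell^{q'}$.

{\rm(ii)} Let $d\ge3$ and let $\omega$ be of constant type. All small $f\in B^s_{p,q}$ are linearizable if and only if
\[
s>d,\qquad\text{or}\qquad s=d,\ q=1,\qquad\text{or}\qquad s=d,\ p>1,\ q\le2 .
\]
All small $f\in W^{d,p}$ are linearizable if and only if $p>1$. In every excluded case there are counterexamples of arbitrarily small norm that are $C^\infty$ and divergence free.
\end{theorem}

These counterexamples are carefully tuned to $\omega$, and typical perturbations behave much better. Write $f^\pm$ for the function with Fourier coefficients $\varsigma_kf_k$, where the $\varsigma_k=\varsigma_{-k}$ are otherwise independent fair signs.

\begin{theorem}\label{random}
Let $\omega$ have exponent $\tau$, and let $s>\tau+1$. There is $c_0>0$ such that, if $\eps$ is small and $|f_k|\le\eps(1+|k|)^{-s}$ for all $k$, then $f^\pm$ is $C^1$-linearizable with probability at least $1-e^{-c_0/\eps^2}$.
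\end{theorem}

If $|f_k|\asymp|k|^{-s}$, then $f^\pm$ is not $C^r$ for any $r>s-d/2$, by Parseval's identity. For almost every $\omega$ the theorem therefore reaches H\"older exponents arbitrarily close to $d/2$. Both gains persist for the Hamiltonians of \cite[Theorem 1.2]{KLM} when the perturbation is a potential.

\begin{theorem}\label{ham}
Let $\omega$ have exponent $\tau$, let $s>2\tau+2$, and let $Q$ be a real invertible symmetric matrix. If $V$ is small in $B^s_{1,\infty}$, then
\[
H(x,y)=\omega\cdot y+\tfrac12y\cdot Qy+V(x)
\]
has an invariant Lagrangian $C^1$ graph on which the flow is $C^1$ conjugate to that of $\omega$. If instead $|V_k|\le\eps(1+|k|)^{-s}$ with $\eps$ small, the same holds for $V^\pm$ with probability at least $1-e^{-c_0/\eps^2}$.
\end{theorem}

\begin{proof}[Outline of the proofs of Theorems \ref{main} and \ref{sharp}]
At the $n$th step we hold a diffeomorphism $h_n$ that almost linearizes the modes of $f$ up to size $K=2^n$. We then
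\begin{enumerate}
\item adjust the constant $c$ so that the error has mean zero;
\item eliminate the modes of the error up to a fixed multiple of $K$;
\item add the next block $\Delta_{n+1}f$.
\end{enumerate}
The time scale of the smallest divisor is long enough for every linear orbit to equidistribute at scale $1/K$. The error can thus be measured in $L^1$, while the correction is bounded in $L^\infty$. Under hypothesis (ii) the matrices $Dh_n$ may be unbounded, but they behave like a martingale and their moments stay bounded.

Just outside these hypotheses we can make $Dh$ very eccentric at almost no cost. A small push of the vector field then has a large effect in the linear coordinates, and closes an orbit. There must be room to push one strand of the orbit without touching the others. This is a non-divergence statement in the space of lattices.
\end{proof}

In the analytic and Gevrey classes much work has gone into the arithmetic hypothesis; see \cite{Bo,CL} and the references there. In finite smoothness, the method of Moser \cite{Mo,Sa} gives linearization in $C^r$ for $r>\tau+1$. By Sobolev embedding this covers $W^{s,p}$ only for $s>\tau+1+d/p$. A paradifferential approach in Sobolev spaces appears in \cite{AS}. The closest earlier result we know is due to Paulusch \cite{Pa}, who treats constant type vectors and $C^d$ perturbations with Dini continuous derivatives of order $d$. These lie in $B^d_{\infty,1}$. Theorem \ref{main} replaces $L^\infty$ by $L^1$, allows every $\tau$, and removes the Dini condition if a bi-H\"older conjugacy is accepted. For Hamiltonians see \cite{Sa,Pa2}, and \cite{CW} for the destruction of tori below $C^{2d}$.

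More is known for circle diffeomorphisms, which correspond to $d=2$. Katznelson and Ornstein \cite{KO} obtain an absolutely continuous conjugacy in $W^{2,p}$, $p>1$, for constant type, and the idea of exploiting square summability comes from their work. Li and Wang \cite{LW} prove global $C^1$ linearization in $B^2_{2,1}$ and its failure in $B^2_{2,q}$, $q>1$. Topological linearization on the circle survives in $W^{2,1}$ \cite{De} and in the Zygmund class \cite{HS}. By Theorem \ref{sharp} both statements fail for $d\ge3$, even locally. We also borrow the use of distortion for closing orbits from Pugh \cite{Pu}, a Riesz product device from \cite{KW}, and the randomization of rough data from the theory of dispersive equations \cite{BT}.

Two questions are left open. We do not determine the threshold for topological linearization for every individual $\omega$. Nor do we prove that fields with $|f_k|\asymp|k|^{-s}$ for \emph{all} $k$ and $s<d$ are almost surely not $C^1$-linearizable; see however Remark \ref{single}.

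Section \ref{s2} contains the arithmetic input. Theorems \ref{main} and \ref{sharp}(i) are proved in Section \ref{s3}, Theorem \ref{sharp}(ii) in Section \ref{s4}, and Theorems \ref{random} and \ref{ham} in Section \ref{s5}.

\section{Small divisors and flows on the space of lattices}\label{s2}

We write $A\ll B$ for $A\le CB$, and $\av g$ for the mean of $g$ over $\T^d$. Put $\partial_\omega=\omega\cdot\nabla$, and let $\partial_\omega^{-1}$ be its inverse on functions of mean zero. A trigonometric polynomial has degree at most $N$ if its modes satisfy $|k|_\infty\le N$.

\subsection{The cohomological equation in $L^1$}

The following lemma sharpens R\"ussmann's estimate \cite{Ru}, which rests on Bessel's inequality. Its proof uses positive majorants, as in the large sieve.

\begin{lemma}\label{coh}
Suppose $|k\cdot\omega|\ge1/T$ for $0<|k|_\infty\le2N$. If $g$ has degree at most $N$ and $\av g=0$, then
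$\|\partial_\omega^{-1}g\|_{L^\infty}\le C_dT\|g\|_{L^1}$.
\end{lemma}

\begin{proof}
Let $F_N\ge0$ be the Fej\'er kernel. Convolution with $\prod_i(2F_{2N}-F_N)(x_i)$ reproduces $g$. Hence
\[
|g|\le g^*:=|g|*\prod_i(2F_{2N}+F_N)(x_i),
\]
where $g^*$ has degree at most $2N$ and mean $3^d\|g\|_{L^1}$.

Take a Schwartz function $\psi$ on $\R$ with $\int\psi=1$ and $\hat\psi$ supported in $(-1,1)$. The function $\kappa(t)=\int_{-\infty}^t\psi-1_{t>0}$ is bounded and rapidly decreasing. With $u=\partial_\omega^{-1}g$, integration by parts gives
\[
\int\kappa(t/T)\,g(x+t\omega)\,dt=u(x)-\frac1T\int\psi(t/T)\,u(x+t\omega)\,dt=u(x),
\]
because $|Tk\cdot\omega|\ge1$ on the modes of $u$. Now $|\kappa|\ll\Theta$, where
\[
\Theta(t)=\frac{\sin^2t}{t^2}+\frac{\sin^2(t+1)}{(t+1)^2},
\]
and $\hat\Theta$ is also supported in $(-1,1)$. Therefore
\[
|u(x)|\ll\int\Theta(t/T)\,g^*(x+t\omega)\,dt=T\av{g^*}\int\Theta .\qedhere
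\]
\end{proof}

\subsection{A limit lattice}\label{limit}

In the rest of this section $d\ge3$ and $\omega$ is of constant type. Put $E=\omega^\perp$, and let $g_K$ multiply $\omega$ by $K^{1-d}$ and $E$ by $K$. The Diophantine condition bounds the nonzero vectors of $g_K^{-1}\Z^d$ away from zero, uniformly in $K\ge1$. By Mahler's criterion there is a sequence $K=K_\nu\to\infty$ along which the dual lattices $g_K\Z^d$ converge to a lattice $L$.

Fix a primitive vector $t_0(\omega+v)\in L$ with $t_0>0$ and $v\in E$. It is the limit of the images under $g_K$ of primitive integer vectors $T_\nu\omega_\nu$, where
\begin{equation}\label{rational}
\omega_\nu\in\omega+E,\qquad K^d(\omega_\nu-\omega)\to v,\qquad K^{1-d}T_\nu\to t_0 .
\end{equation}
Applying $g_K$, we see that
\begin{equation}\label{section}
(\Z^d+\R\omega_\nu)\cap E=K^{-1}\Gamma_\nu,\qquad\Gamma_\nu\to\Gamma:=\bigl(L+\R(\omega+v)\bigr)\cap E .
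\end{equation}

The projection of the dual lattice $L^*$ spans $E$, and $\dim E\ge2$. We can thus choose a basis $w_1,\dots,w_{d-1}$ of $E$ and vectors $\kappa_i\omega+\xi_i\in L^*$ with $\xi_i\in E-\{0\}$ and $\xi_i\cdot w_i=0$. For each $i$ there are $k_\nu\in\Z^d$ such that
\begin{equation}\label{modes}
k_\nu/K\to\xi_i,\qquad K^{d-1}k_\nu\cdot\omega\to\kappa_i .
\end{equation}

\subsection{Random products of unipotent matrices}

Let $U_i(\sigma)=I+\sigma w_i\xi_i^\top$ and
\[
A(\sigma)=U_1(\sigma_1)\cdots U_{d-1}(\sigma_{d-1})\big|_E .
\]
Denote by $\delta(\cdot)$ the length of a shortest nonzero vector of a lattice. We use the following theorem of Dani and Margulis \cite[Theorem 6.1]{DM}. Given $\eta>0$ and a compact set $\mathcal C$ of lattices of fixed covolume, there is a compact set $\mathcal C'$ such that every unipotent trajectory starting in $\mathcal C$ spends a proportion at least $1-\eta$ of any time interval $[0,T]$ in $\mathcal C'$.

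\begin{lemma}\label{products}
There is $\rho>0$ with the following property. For every $R>0$ there are $\Sigma>0$ and finitely many open sets $O_j\subset\operatorname{SL}(E)$ such that
\begin{itemize}
\item[(a)] $A(\sigma)\in O_j$ with probability greater than $\frac12$, if the $\sigma_i$ are independent centred Gaussians of variance $\Sigma^2$;
\item[(b)] $\delta(A\Gamma)>\rho$ for all $A\in O_j$;
\item[(c)] for each unit $\lambda\in E$ there is $j$ with $|A^{-\top}\lambda|>R$ for all $A\in O_j$.
\end{itemize}
\end{lemma}

\begin{proof}
A centred Gaussian is a mixture of uniform laws on symmetric intervals. Apply the theorem just quoted to the factors of $A(\sigma)$, from right to left. This gives $\rho$, independent of $\Sigma$, such that $\delta(A(\sigma)\Gamma)>\rho$ with probability at least $\frac9{10}$.

In the polynomial $\sigma\mapsto A(\sigma)^{-\top}\lambda$ the coefficient of $\sigma_i$ is $-(w_i\cdot\lambda)\xi_i$. As a polynomial in the standard Gaussian vector $\sigma/\Sigma$, it therefore has coefficient norm $\gg\Sigma$, uniformly in $\lambda$. Polynomials of bounded degree and unit norm form a compact family, and each has a null zero set. So for large $\Sigma$ and every $\lambda$ we have $|A(\sigma)^{-\top}\lambda|>2R$ with probability at least $\frac9{10}$.

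For large $M$ the open set
\[
\{A:\delta(A\Gamma)>\rho,\ |A^{-\top}\lambda|>2R,\ |A^{-1}|<M\}
\]
satisfies (a) and (b), and satisfies (c) in a neighbourhood of $\lambda$. Finitely many such neighbourhoods cover the unit sphere.
\end{proof}

\section{Linearization of vector fields}\label{s3}

\subsection{Definitions}

The pull-back of a vector field is $h^*X=(Dh)^{-1}X\circ h$, and $h_*=(h^{-1})^*$. At step $n$ we write $K=2^n$ and use the norm
\[
\|g\|_{[n]}=\max_{|\alpha|\le m}K^{-|\alpha|}\|\partial^\alpha g\|_{L^1}.
\]
The operators $I-S_j$ have norm at most some $C_0$ on $L^1$, and $\|(I-S_j)g\|_{L^1}\ll2^{-j}\|Dg\|_{L^1}$. Fix $m\ge d$ with $C_02^{-m}\le1/(8\Lambda)$. Use the first bound for $|\alpha|=m$ and the second for $|\alpha|<m$. For a large fixed $l$ we get
\begin{equation}\label{tail}
\|(I-S_{n+l})g\|_{[n+1]}\le\frac1{8\Lambda}\max_{1\le|\alpha|\le m}K^{-|\alpha|}\|\partial^\alpha g\|_{L^1}.
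\end{equation}

Starting from $h_0=\id$ and $c_0=0$, we construct smooth diffeomorphisms $h_n$ and constants $c_n$. Set
\begin{gather*}
Y_n=h_n^*(\omega+S_nf+c_n)-\omega,\qquad P_n=(Dh_n)^{-1},\qquad N_n=\mathcal N(Dh_n),\\
e_n=K\Psi_n\|Y_n\|_{[n]},\qquad\gamma_n=\max_{1\le i\le m}K^{-i}\|P_nD^{i+1}h_n\|_{L^\infty},
\end{gather*}
where $\mathcal N(A)^2$ is the sum of the squares of the entries of $A$ and $A^{-1}$. The induction hypothesis is
\begin{equation}\label{hyp}
e_n,\gamma_n\le\eta,\qquad|\av{P_n}-I|\le\tfrac12,\qquad\|N_n^{m+d+1}\|_{L^{p'}}\le2\,\mathcal N(I)^{m+d+1}.
\end{equation}
Constants below do not depend on $n$, $f$ or the small number $\eta$. Differentiating $Dh_n\,P_n=I$ repeatedly gives the pointwise bounds
\begin{equation}\label{pointwise}
|D^iP_n|+|D^{i+1}h_n|\ll\gamma_nK^iN_n,\qquad1\le i\le m .
\end{equation}

\subsection{Elimination of the low modes}

Assume \eqref{hyp}, write $S=S_{n+l}$, and define
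\begin{equation}\label{counter}
c_{n+1}=c_n-\av{P_n}^{-1}\av{Y_n},\qquad Z=Y_n+P_n(c_{n+1}-c_n).
\end{equation}
Then $\av Z=0$, and we put
\[
u=\partial_\omega^{-1}SZ,\qquad G=\id+u,\qquad h_{n+1}=h_n\circ G .
\]
We have $|c_{n+1}-c_n|+\|Z\|_{[n]}\ll\|Y_n\|_{[n]}$. Lemma \ref{coh}, \eqref{adm} and Bernstein's inequality yield
\begin{equation}\label{u}
\|D^iu\|_{L^\infty}\ll e_nK^{i-1},\qquad0\le i\le m+1 .
\end{equation}
So $G$ is a diffeomorphism for small $\eta$. The new error is
\begin{equation}\label{new}
Y_{n+1}=(I+Du)^{-1}(Z\circ G-SZ)+h_{n+1}^*\Delta_{n+1}f .
\end{equation}

\begin{lemma}\label{step}
If $\eta$ is small, then $\gamma_{n+1}\le\frac12\gamma_n+Ce_n$. If moreover the last inequality in \eqref{hyp} holds for $n+1$, then $e_{n+1}\le\frac12e_n+Cb_{n+1}$.
\end{lemma}

\begin{proof}
By the chain rule, $P_{n+1}D^{i+1}h_{n+1}$ is a sum of terms
\[
(DG)^{-1}\bigl((P_nD^jh_n)\circ G\bigr)[D^{r_1}G,\dots,D^{r_j}G],\qquad r_1+\dots+r_j=i+1 .
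\]
The single term with $j=i+1$ is at most $(1+Ce_n)\gamma_nK^i$. Every other term has some $r_a\ge2$, and is $\ll e_nK^i$ by \eqref{u}. Dividing by $(2K)^i$ gives the first claim.

By \eqref{u}, multiplication by $(I+Du)^{-1}$ and composition with $\id+tu$, $0\le t\le1$, have norm $1+O(e_n)$ for $\|\cdot\|_{[n+1]}$. Write
\[
Z\circ G-SZ=(Z-SZ)\circ G+\int_0^1\bigl((DSZ)\circ(\id+tu)\bigr)u\,dt .
\]
From \eqref{tail} and \eqref{pointwise} we get $\|Z-SZ\|_{[n+1]}\le(\frac1{8\Lambda}+C\gamma_n)\|Y_n\|_{[n]}$. The integral has norm $\ll e_n\|Y_n\|_{[n]}$, since $\|DSZ\|_{[n]}\ll K\|Z\|_{[n]}$. For small $\eta$ the first term in \eqref{new} thus has norm at most $\|Y_n\|_{[n]}/(4\Lambda)$. It contributes at most $e_n/2$ to $e_{n+1}$.

Now let $g=\Delta_{n+1}f$. By \eqref{pointwise} for $n+1$, for $i\le m$,
\[
K^{-i}|D^i(h_{n+1}^*g)|\ll N_{n+1}^{m+1}\sum_{j\le m}K^{-j}|D^jg|\circ h_{n+1}.
\]
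Multiply the right side by $N_{n+1}^{d}(\det Dh_{n+1})^{1/p}\ge1$, integrate, and apply the inequalities of H\"older and Bernstein. This gives
\[
\|h_{n+1}^*g\|_{[n+1]}\ll\|N_{n+1}^{m+d+1}\|_{L^{p'}}\|g\|_{L^p}.\qedhere
\]
\end{proof}

\subsection{Control of the distortion}

Since $|P_nD^2h_n|\le\gamma_nK$, Gronwall's inequality along the segment from $\theta$ to $G(\theta)$ shows that
\begin{equation}\label{increment}
Dh_{n+1}=Dh_n\bigl(I+Du+O(\gamma_ne_n)\bigr)
\end{equation}
pointwise. On average the term $Du$ is of second order.

\begin{lemma}\label{martingale}
Let $r\ge1$. Let $\Phi$ be a smooth function on $\operatorname{GL}(d,\R)$ such that the first two derivatives of $B\mapsto\Phi(A(I+B))$ on $|B|\le\frac12$ are $O(\mathcal N(A)^r)$. Then
\[
|\av{\Phi(Dh_{n+1})}-\av{\Phi(Dh_n)}|\le C_\Phi(e_n^2+\gamma_n^2)\av{N_n^r}.
\]
\end{lemma}

\begin{proof}
Let $\Phi'(A)$ denote the derivative of that function at $B=0$. By \eqref{increment},
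\[
\Phi(Dh_{n+1})=\Phi(Dh_n)+\Phi'(Dh_n)\,Du+O\bigl((e_n^2+\gamma_ne_n)N_n^r\bigr).
\]
We have $\partial_jDh_n=Dh_nB_j$ with $|B_j|\le\gamma_nK$. Hence the gradient of $\theta\mapsto\Phi'(Dh_n(\theta))$ is $O(\gamma_nKN_n^r)$. Integrate the middle term by parts and use $|u|\ll e_n/K$.
\end{proof}

The lemma applies to $\Phi=\mathcal N^r$, and with $r=1$ to the entries of $A^{-1}$.

\subsection{Conjugacy to the linear flow}

\begin{proof}[Proof of Theorem \ref{main}]
Let $q=1$ in case (i) and $q=2$ in case (ii). We have $\gamma_0=0$ and $e_0\le b_0$. Suppose \eqref{hyp} holds up to step $n$. By Lemma \ref{step}, the sequences $(e_j)_{j\le n}$ and $(\gamma_j)_{j\le n+1}$ have $\ell^q$ norm $\ll\eps$. In case (i), \eqref{increment} gives $|Dh_{n+1}-I|\ll\eps$. In case (ii), Lemma \ref{martingale} gives
\begin{equation}\label{moments}
\av{N_{n+1}^r}\le\mathcal N(I)^re^{C_r\eps^2}\quad(r\ge1),\qquad|\av{P_{n+1}}-I|\ll\eps^2 .
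\end{equation}
In both cases the last two inequalities of \eqref{hyp} hold for $n+1$ if $\eps$ is small. Then $e_{n+1}\ll\eps$ by Lemma \ref{step}, which closes the induction.

By \eqref{increment}, $\|N_n\|_{L^\infty}$ is bounded in case (i) and is $e^{O(\sqrt n)}$ in case (ii). Since $|u|\ll2^{-n}$, both $h_n$ and $h_n^{-1}$ converge uniformly, and $h=\lim h_n$ is a homeomorphism. In case (i), \eqref{increment} gives convergence in $C^1$. In case (ii), \eqref{moments} and a change of variables bound $h_n$ and $h_n^{-1}$ in every $W^{1,r}$.

Dirichlet's principle gives $\Psi_n\gg K^{d-1}$. Hence $c_n\to c$ with $|c-c_n|\ll K^{-d}$. Bernstein's inequality, and the embedding $W^{d,1}\subset L^\infty$ on cubes of side $1/K$, give
\[
\|\Delta_nf\|_{L^\infty}\ll K^{-d/p'}b_n,\qquad\|Y_n\|_{L^\infty}\ll K^d\|Y_n\|_{[n]}\ll e_n .
\]
In both cases, then, $X=\omega+f+c$ is continuous and
\begin{equation}\label{final}
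h_n^*X-\omega=Y_n+P_n\bigl((f-S_nf)\circ h_n+c-c_n\bigr)\to0
\end{equation}
uniformly. If $x(t)$ is any integral curve of $X$, it follows that $\frac d{dt}h_n^{-1}(x(t))\to\omega$ uniformly. So $h^{-1}(x(t))=h^{-1}(x(0))+t\omega$. By Peano's theorem an integral curve passes through every point.
\end{proof}

\begin{remark}
Given $r$, a larger choice of $m,l$ and a smaller choice of $\eta,\eps$ give $e_{n+1}\le2^{-r}e_n+Cb_{n+1}$. If $f\in C^\infty$, then $e_n\ll2^{-rn}$, and $h_n$ converges in $C^r$ by \eqref{pointwise} and \eqref{u}. Thus the weak norm is the only one that has to be small, even for a $C^r$ conjugacy.
\end{remark}

\subsection{The criterion for a $C^1$ conjugacy}

\begin{proof}[Proof of Theorem \ref{sharp}(i)]
Suppose $(a_j)\in\ell^{q'}$. Dirichlet's principle forces $s\ge d\ge2$. The sequence
\[
\Psi_j=\sum_{i\ge0}\min\{1,2^{s(j-i)}\}\,2^{i(s-1)}a_i
\]
is admissible with $\Lambda=2^s$, and $2^{j(1-s)}\Psi_j\le\sum_i2^{-|i-j|}a_i$ lies in $\ell^{q'}$. By H\"older's inequality, Theorem \ref{main}(i) applies to all small $f\in B^s_{p,q}$.

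Conversely, suppose all small $f$ are $C^1$-linearizable. Let $g$ be a real trigonometric polynomial of mean zero that is small in the Banach algebra $B^s_{\infty,q}\subset B^s_{p,q}$. Apply the hypothesis to $\omega+f=\omega/(1+g)$. Then $\phi=h^{-1}$ satisfies $|D\phi|\le2$ and
\[
D\phi\,\omega+(1+g)D\phi\,c=(1+g)\omega .
\]
Taking means gives $c+\av{gD\phi}c=0$, so $c=0$. Hence $\phi-\id=\omega\,\partial_\omega^{-1}g$ up to a constant, and $|D\partial_\omega^{-1}g|\le3$. By linearity, $\|D\partial_\omega^{-1}g\|_{L^\infty}\ll\|g\|_{B^s_{\infty,q}}$ for all $g$ of mean zero.

Let $k_j$ attain the maximum defining $a_j$, and take a finite sum $g=\sum\pm t_j2^{-js}\cos(2\pi k_j\cdot x)$ with $t_j\ge0$. Then
\[
\nabla\partial_\omega^{-1}g(0)=\sum\pm t_j2^{-js}\frac{k_j}{k_j\cdot\omega}.
\]
Choose the signs separately for each coordinate and add the results. We obtain $\sum t_ja_j\ll\|t\|_{\ell^q}$, so $(a_j)\in\ell^{q'}$.
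\end{proof}

\section{Construction of periodic orbits}\label{s4}

\subsection{Preliminaries}

We return to the setting of Section \ref{limit}. Thus $K=K_\nu$, and $o(1)$ refers to $\nu\to\infty$. The positive statements of Theorem \ref{sharp}(ii) follow from Theorem \ref{main}, since $W^{d,p}\subset B^d_{p,2}$ for $1<p\le2$. Every excluded space contains, with continuous inclusion, one of the spaces
\[
\mathcal X=B^d_{\infty,q}\ \ (2<q<\infty),\qquad\mathcal X=B^d_{1,q}\ \ (1<q<\infty),\qquad\mathcal X=W^{d,1}.
\]
We put $p=\infty$ in the first case and $p=1$ in the other two.

It suffices to find smooth divergence free fields $X$ with $\av X=\omega$, arbitrarily close to $\omega$ in $\mathcal X$, that have a periodic orbit. Indeed, suppose $X-\omega$ were linearizable. All orbits of $X+c$ would have rotation vector $\omega$. As $X+c$ preserves volume, $\av{X+c}=\omega$, so $c=0$. But the linear flow has no periodic orbit.

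If $\|D^iF_\nu\|_{L^p}\le\beta K^{i-d}$ for $i=0$ and $i=d+1$, then
\[
2^{jd}\|\Delta_jF_\nu\|_{L^p}\ll\beta\min\{(2^j/K)^d,K/2^j\}.
\]
Hence, for fixed smooth $f$ and $q<\infty$,
\begin{equation}\label{add}
\limsup_{\nu\to\infty}\|f+F_\nu\|^q_{B^d_{p,q}}\le\|f\|^q_{B^d_{p,q}}+(C\beta)^q .
\end{equation}

Let $\mathcal G$ be the group of smooth volume preserving diffeomorphisms $h=\id+u$ with $u\colon\T^d\to E$. For $h\in\mathcal G$ the field $X_h=h_*\omega$ is divergence free and has mean $\omega$, and $Dh|_E\in\operatorname{SL}(E)$. A sequence $r_\nu$ is \emph{negligible} if $K^{-j}\|D^jr_\nu\|_{L^\infty}\to0$ for every $j\ge0$.

\subsection{Resonant shears}

\begin{lemma}\label{shear}
Fix $i$, a number $\epsilon>0$ and a smooth function $a$ with $\av a=1$. Put $\vartheta_\nu=2\pi k_\nu\cdot\theta$, with $k_\nu$ as in \eqref{modes}. There are $G_\nu\in\mathcal G$ such that, uniformly,
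\begin{gather*}
G_\nu=\id+o(1),\qquad DG_\nu=U_i(\epsilon\cos\vartheta_\nu)+o(1),\\
X_{G_\nu}=\omega+K^{-d}\bigl(\epsilon\kappa_i\,a\cos\vartheta_\nu\,w_i+r_\nu\bigr),
\end{gather*}
with $r_\nu$ negligible.
\end{lemma}

\begin{proof}
Choose $w\in E$, depending on $\nu$, with $k_\nu\cdot w=0$ and $w\to w_i$. The shear $G^0=\id+\epsilon(2\pi K)^{-1}\sin\vartheta_\nu\,w$ satisfies
\[
X_{G^0}=\omega+\epsilon K^{-1}(k_\nu\cdot\omega)\cos\vartheta_\nu\,w .
\]
This settles the case $a=1$. In general put $\xi=\xi_i/|\xi_i|^2$ and
\[
\psi=\frac{\epsilon\kappa_i}{2\pi K^{d+1}}\sin\vartheta_\nu\;\partial_\omega^{-1}(a-1),\qquad\zeta=(\partial_\xi\psi)w-(\partial_w\psi)\xi .
\]
The flow $\phi^t$ of $\zeta$ lies in $\mathcal G$, and $|D^j\zeta|\ll K^{j-d}$. So, for $|t|\le1$, the operator $\phi^t_*$ changes any field whose $j$th derivatives are $O(K^j)$ by a negligible amount. Since $k_\nu\cdot\omega\to0$, the field $K^d\partial_\omega\zeta$ equals $\epsilon\kappa_i(a-1)\cos\vartheta_\nu\,w_i$ up to a negligible term. Finally $\phi^1_*\omega=\omega+\int_0^1\phi^t_*\partial_\omega\zeta\,dt$. Take $G_\nu=\phi^1\circ G^0$.
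\end{proof}

\begin{proposition}\label{distort}
Let $\Sigma$ and $O_j$ be as in Lemma \ref{products}. There are $h\in\mathcal G$, with $X_h-\omega$ arbitrarily small in $\mathcal X$ and in $L^\infty$, such that each set $\{\theta:Dh(\theta)|_E\in O_j\}$ has positive measure. If $p=\infty$, these measures exceed $\frac12$.
\end{proposition}

\begin{proof}
Consider one step, in which a fixed $h\in\mathcal G$ is replaced by $h'=h\circ G_\nu$. We have $Dh'=Dh\;U_i(\epsilon\cos\vartheta_\nu)+o(1)$. Regard $\theta$ as uniformly distributed. By the Riemann--Lebesgue lemma, the law of $Dh'$ tends to that of $Dh\;U_i(\epsilon\cos\vartheta)$, where $\vartheta$ is an independent uniform angle. Since $U_iw_i=w_i$ and $U_i^{-\top}\xi_i=\xi_i$, the step changes the fields
\[
\hat w=(Dh\,w_i)\circ h^{-1},\qquad\hat\xi=\bigl((Dh)^{-\top}\xi_i\bigr)\circ h^{-1}
\]
by $o(1)$. Moreover, for each $j\ge0$, uniformly,
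\begin{equation}\label{cost}
K^{d-j}D^j(X_{h'}-X_h)=\epsilon\kappa_i(2\pi)^j\bigl((a\cos^{(j)}\vartheta_\nu)\circ h^{-1}\bigr)\,\hat w\otimes\hat\xi^{\otimes j}+o(1).
\end{equation}
In particular $X_{h'}-X_h\to0$ in $C^{d-1}$.

Start from $h=\id$ and perform stages $i=1,\dots,d-1$. Stage $i$ consists of $J_i$ steps with index $i$ and amplitude $\epsilon_i$. Once these parameters are fixed, we choose the successive $\nu$ so large that all the $o(1)$ terms together are as small as we like. The final law of $Dh|_E$ then approximates that of $A(\sigma)$, where the $\sigma_i$ are independent and $\sigma_i/\epsilon_i$ is a sum of $J_i$ cosines of independent uniform angles. Throughout stage $i$, the fields $\hat w,\hat\xi$ are bounded in terms of the parameters of the earlier stages alone. Let $C_i$ denote constants with this dependence.

\emph{Besov spaces.} Take $a=1$. By \eqref{cost} and \eqref{add}, stage $i$ changes $X_h$ by at most $C_i\epsilon_iJ_i^{1/q}$ in $B^d_{\infty,q}$. If $p=\infty$, so that $q>2$, take $\epsilon_i=\Sigma\sqrt{2/J_i}$. Then $\sigma_i$ tends in law to the Gaussian of Lemma \ref{products} as $J_i\to\infty$. If $p=1$, take $\epsilon_i=J_i^{-\beta}$ with $1/q<\beta<1$. Then the support $[-J_i\epsilon_i,J_i\epsilon_i]$ of $\sigma_i$ exhausts $\R$. In both cases $\epsilon_iJ_i^{1/q}\to0$. Choose $J_1,J_2,\dots$ successively large. As the $O_j$ are open, Lemma \ref{products}(a) gives the claim.

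\emph{The space $W^{d,1}$.} Take $\epsilon_i=\Sigma\sqrt{2/J_i}$. In each stage we carry along a smooth function $\alpha\ge0$, initially equal to $1$. At each step we use $a=\alpha\circ h/\av\alpha$, and then replace $\alpha$ by
\[
\alpha'=\alpha\bigl(1+(\cos^{(d)}\vartheta_\nu)\circ h^{-1}\bigr).
\]
Here $\av{\alpha'}=\av\alpha+o(1)$, so all the means are $1+o(1)$. For $j=d$ the right side of \eqref{cost} is therefore
\[
\epsilon_i\kappa_i(2\pi)^d(\alpha'-\alpha)\,\hat w\otimes\hat\xi^{\otimes d}+o(1).
\]
The sum over the stage telescopes, and the final $\alpha$ satisfies $\|\alpha-1\|_{L^1}\le2+o(1)$. Stage $i$ thus changes $X_h$ by at most $C_i\epsilon_i$ in $W^{d,1}$. We conclude as before.
\end{proof}

\subsection{Closing an orbit}

\begin{lemma}\label{closing}
Let $h\in\mathcal G$ satisfy $|X_h|\le2$, and put $\mathcal U=\{\theta:\delta(Dh(\theta)\Gamma)>\rho\}$. Suppose $y\in C_c^\infty(\mathcal U,E)$ and $\av{(Dh)^{-1}y}=v$. For large $\nu$ there are smooth divergence free fields $F_\nu$ of mean zero such that $X_h+F_\nu$ has a periodic orbit and
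\[
\limsup_{\nu\to\infty}K^{d-i}\|D^iF_\nu\|_{L^p}\le C\|y\|_{L^p},\qquad0\le i\le d+1,\quad p\in\{1,\infty\}.
\]
The constant $C$ depends only on $d$, $\rho$ and $t_0$.
\end{lemma}

\begin{proof}
Let $z=\partial_\omega^{-1}((Dh)^{-1}y-v)$ and $\tilde h=h\circ(\id+K^{-d}z)$. By \eqref{rational},
\[
D\tilde h\,\omega_\nu=X_h\circ\tilde h+K^{-d}(y+y_\nu),
\]
where $y_\nu$ takes values in $E$ and tends to zero in $C^\infty$. The curve $x_\nu(t)=\tilde h(t\omega_\nu)$ is closed in $\T^d$, with period $T_\nu$. It is an orbit of $X_h+F_\nu$ provided that
\begin{equation}\label{need}
F_\nu(x_\nu(t))=K^{-d}(y+y_\nu)(t\omega_\nu).
\end{equation}

In $\R^d$ we have $\omega\cdot x_\nu(t)=t$. By \eqref{section}, the integer translates of the curve meet the hyperplane $\omega\cdot x=t$ in the set $\tilde h(t\omega_\nu+K^{-1}\Gamma_\nu)$. Put $\rho_1=\frac12\min_\theta\delta(Dh(\theta)\Gamma)$. The maps $\tilde h$ are uniformly bi-Lipschitz and tend to $h$ in $C^2$. So for large $\nu$, a point $\tilde h(\theta)$ of this set is farther than $\rho_1/K$ from the others. It is farther than $\rho/K$ from them if $\theta\in\operatorname{supp}y$.

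Fix a smooth $B\colon E\to\operatorname{End}(E)$, supported in the unit ball, with divergence free columns and $B(0)=I$. For instance, let $B(\zeta)w$ be the divergence of $\chi(\zeta)(w\zeta^\top-\zeta w^\top)/(d-2)$, with $\chi$ a cutoff. Writing $t=\omega\cdot x$ and $\zeta=3K(x-x_\nu(t))\in E$, define
\[
\tilde F(x)=K^{-d}\bigl(B(\zeta/\rho)\,y(t\omega_\nu)+B(\zeta/\rho_1)\,y_\nu(t\omega_\nu)\bigr).
\]
This field has period $T_\nu\omega_\nu$. Let $F_\nu$ be the sum of its translates by $\Z^d/\Z T_\nu\omega_\nu$. On each hyperplane $\tilde F$ is tangent, divergence free and compactly supported. Hence $F_\nu$ is divergence free and has mean zero. For each of the two terms of $\tilde F$, the translates have disjoint supports, and each support meets only its own translate of the curve. This gives \eqref{need}.

We have $|x_\nu'|\le3$, and the higher derivatives of $x_\nu$ are bounded independently of $\nu$. Thus, on the support of $\tilde F$,
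\[
K^{d-i}|D^i\tilde F|\le C|y(t\omega_\nu)|\,1_{|\zeta|\le\rho}+o(1).
\]
This proves the bound for $p=\infty$. For $p=1$ it yields
\[
K^{d-i}\|D^iF_\nu\|_{L^1}\le CK^{1-d}\int_0^{T_\nu}|y(t\omega_\nu)|\,dt+o(1).
\]
The closed linear orbits equidistribute, since $k\cdot\omega_\nu\ne0$ eventually for each $k\ne0$. So the right side tends to $Ct_0\|y\|_{L^1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(ii)]
Let $R$ be large, and take $h$ from Proposition \ref{distort} with $\|X_h-\omega\|_{\mathcal X}\le1/R$ and $|X_h|\le2$. The set
\[
\bigl\{\av{(Dh)^{-1}y}:y\in C_c^\infty(\mathcal U,E),\ \|y\|_{L^p}\le1\bigr\}\subset E
\]
is convex. Its support function at a unit vector $\lambda$ is $\|(Dh|_E)^{-\top}\lambda\|_{L^{p'}(\mathcal U)}$. This is at least $R/2$, by Proposition \ref{distort} and Lemma \ref{products}(b),(c). The set therefore contains the ball of radius $R/3$, and Lemma \ref{closing} applies with $\|y\|_{L^p}\le3|v|/R$.

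For large $\nu$ the field $X=X_h+F_\nu$ is smooth and divergence free, has mean $\omega$, and has a periodic orbit. By \eqref{add}, or directly for $W^{d,1}$, we have $\|X-\omega\|_{\mathcal X}\ll1/R$. The implied constant does not depend on $R$, because $\rho$ does not.
\end{proof}

\section{Random vector fields and Hamiltonian flows}\label{s5}

\subsection{Preliminaries}

We now measure errors by their largest Fourier coefficient. Let $\mathcal D_r$ be the complex strip $|\operatorname{Im}\theta|_\infty<r$, and
\[
\|g\|_r=\sup_k|g_k|e^{2\pi r|k|_1},\qquad|g|_r=\sum_k|g_k|e^{2\pi r|k|_1}.
\]
Then $\|g\|_r\le\sup_{\mathcal D_r}|g|\le|g|_r$ and $\|ug\|_r\le|u|_r\|g\|_r$. At step $n$ we put
\[
K=2^n,\qquad r=1/K,\qquad M_n=(n+1)K^{\tau+1}.
\]
Let $\Pi$ keep the modes with $|k|_1\le lK$, where $l$ is a large integer. We write $C_l$ for constants that grow at most polynomially in $l$. The numbers $k\cdot\omega$ for these modes are $\gg(lK)^{-\tau}$ apart. Summing a harmonic series gives, for $\av g=0$,
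\begin{equation}\label{divisors}
K|\partial_\omega^{-1}\Pi g|_r+|D\partial_\omega^{-1}\Pi g|_r\le C_lM_n\|g\|_r .
\end{equation}

\begin{lemma}\label{elim}
Let $\av Z=0$, let $z=M_n\|Z\|_r$ be small in terms of $l$, and put $G=\id+\partial_\omega^{-1}\Pi Z$. Then $G(\mathcal D_{3r/4})\subset\mathcal D_r$, and
\begin{gather*}
\|g\circ G-g\|_{r/2}\le C_lz\|g\|_r,\\
\|G^*(\omega+Z)-\omega\|_{r/2}\le(2e^{-\pi l}+C_lz)\|Z\|_r .
\end{gather*}
\end{lemma}

\begin{proof}
By \eqref{divisors}, $u=G-\id$ satisfies $K|u|_r+|Du|_r\le C_lz$, which gives the inclusion. The first inequality follows from Taylor's series and $\|\partial^\alpha g\|_{r/2}\le\alpha!\,(2K)^{|\alpha|}\|g\|_r$. For the second, write the field as $(I+Du)^{-1}\bigl(Z\circ G-Z+(I-\Pi)Z\bigr)$ and use $\|(I-\Pi)Z\|_{r/2}\le e^{-\pi l}\|Z\|_r$.
\end{proof}

\begin{lemma}\label{block}
Let $h-\id$ and $P$ be periodic and holomorphic on $\mathcal D_{3r/2}$, with $h$ real on $\R^d$, $|Dh-I|\le\frac14$ and $|P|\le2$. If $g$ has degree at most $K$, then $\|P\,g\circ h\|_{5r/4}\ll\|g\|_{L^1}$. If $|g_k|\le\beta$ for all $k$, then for $\lambda\ge1$
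\[
\operatorname{Prob}\bigl(\|P\,g^\pm\circ h\|_r>\lambda\beta\bigr)\ll K^de^{-c_1\lambda^2},
\]
where $c_1>0$ depends only on $d$.
\end{lemma}

\begin{proof}
For $|y|_\infty\le5r/4$ we have $|h(\theta+iy)-h(\theta)|\le C/K$. Expand $g$ about the real point $h(\theta)$, change variables, and apply Bernstein's inequality:
\[
\int|g(h(\theta+iy))|\,d\theta\ll\sum_\alpha\frac{(C/K)^{|\alpha|}}{\alpha!}\|\partial^\alpha g\|_{L^1}\ll\|g\|_{L^1}.
\]
Shifting the contour in the Fourier integral gives the first claim.

The $j$th Fourier coefficient of $P\,g\circ h$ has the form $\sum_km_{jk}g_k$. Since $\|g\|_{L^1}\le\|g\|_{L^2}$, the first claim and duality give $(\sum_k|m_{jk}|^2)^{1/2}\ll e^{-5\pi r|j|_1/2}$. By Hoeffding's inequality, the $j$th coefficient of $P\,g^\pm\circ h$ exceeds $\lambda\beta e^{-2\pi r|j|_1}$ with probability $\ll\exp(-c_1\lambda^2e^{\pi r|j|_1})$. Sum over $j\in\Z^d$.
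\end{proof}

\subsection{Vector fields}

\begin{proof}[Proof of Theorem \ref{random}]
Let $f^{(n)}$ consist of the modes of $f^\pm$ with $K/2<|k|_\infty\le K$, the mean being included in $f^{(0)}$. Start from $h_0=\id$, $c_0=0$, and put
\begin{gather*}
Y_n=h_n^*\Bigl(\omega+c_n+\sum_{j\le n}f^{(j)}\Bigr)-\omega,\\
e_n=M_n\|Y_n\|_r,\qquad b_n=M_n\|h_n^*f^{(n)}\|_r .
\end{gather*}
Suppose $e_n$ is small and $|Dh_n-I|\le\frac14$ on $\mathcal D_{3r/2}$. Define $c_{n+1}$ and $Z$ by \eqref{counter}, so that $\|Z\|_r\le3\|Y_n\|_r$. Put $h_{n+1}=h_n\circ G$, with $G$ from Lemma \ref{elim}. Since $M_{n+1}\ll M_n$,
\begin{equation}\label{rec}
e_{n+1}\le C_l(e^{-\pi l}+e_n)e_n+b_{n+1}\le\tfrac12e_n+b_{n+1}
\end{equation}
for a large fixed $l$. The bound for $|Dh_{n+1}-I|$ on $\mathcal D_{3r/4}$ exceeds the previous one by $O(e_n)$. By Cauchy's estimate, $|Dh_{n+1}-Dh_n|\ll e_n$ on $\T^d$. The iteration therefore continues as long as $\sum b_n$ stays below a fixed constant. In that case $h_n$ converges in $C^1$, and $\|Y_n\|_{L^\infty}\ll K^d\|Y_n\|_r\ll e_n$. As $s>d$, the Fourier series of $f^\pm$ converges absolutely, and we conclude as in \eqref{final}.

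The map $h_n$ depends only on $f^{(0)},\dots,f^{(n-1)}$, and so is independent of $f^{(n)}$. Let $2\mu=s-\tau-1$, and let $\eta$ be a small constant. Apply Lemma \ref{block}, conditionally on the earlier blocks, with $\beta=C\eps K^{-s}$ and $\lambda=\eta K^\mu/\eps$. It gives $b_n\ll\eta(n+1)K^{-\mu}$ for all $n$, outside an event of probability
\[
\ll\sum_{n\ge0}2^{nd}\exp\bigl(-c_1\eta^22^{2\mu n}/\eps^2\bigr).
\]
For small $\eps$ this probability is at most $e^{-c_0/\eps^2}$, for a suitable $c_0>0$.
\end{proof}

\begin{remark}\label{single}
Theorem \ref{random} fails for any $s$ such that $|k|^{1-s}/|k\cdot\omega|$ is unbounded. Indeed, let $f=\pm\eps(1+|k|)^{-s}\cos(2\pi k\cdot x)\,w$, with $w$ a unit vector orthogonal to $k$. Being divergence free, $f$ requires $c=0$. The conjugacy is then a shear, up to a translation, with $\sup|Dh-I|\asymp\eps|k|^{1-s}/|k\cdot\omega|$.
\end{remark}

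\subsection{Construction of the invariant torus}

\begin{proof}[Proof of Theorem \ref{ham}]
In the deterministic case put $V^{(n)}=\Delta_nV$. In the random case split $V^\pm$ into blocks $V^{(n)}$ as above. Let $H_n$ be the Hamiltonian with potential $\sum_{j\le n}V^{(j)}$. We construct $h_n$ together with closed $1$-forms $y_n$, starting from $y_0=0$. Put $Y_n=h_n^*(\omega+Qy_n)-\omega$, and let $E_n$ be $H_n(h_n,y_n\circ h_n)$ minus its mean. Set
\[
e_n=M_n\|Y_n\|_r+M_n^2\|E_n\|_r,\qquad b_n=M_n^2\|V^{(n)}\circ h_n\|_r .
\]

While $Dh_n$ stays close to $I$ on $\mathcal D_{3r/2}$, the matrix $Q_n=P_nQP_n^\top$ is bounded there and $\av{Q_n}$ has a bounded inverse. Let
\[
\zeta=c-\nabla\partial_\omega^{-1}\Pi E_n,\qquad Z=Y_n+Q_n\zeta,
\]
with $c\in\R^d$ chosen so that $\av Z=0$. By \eqref{divisors}, $|\zeta|_r+\|Z\|_r\le C_le_n/M_n$. The form $y_{n+1}=y_n+(P_n^\top\zeta)\circ h_n^{-1}$ is closed. With $G$ from Lemma \ref{elim} and $h_{n+1}=h_n\circ G$, we have $Y_{n+1}=G^*(\omega+Z)-\omega$. Up to a constant,
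\[
E_{n+1}=\bigl((I-\Pi)E_n+Y_n\cdot\zeta+\tfrac12\zeta\cdot Q_n\zeta\bigr)\circ G+V^{(n+1)}\circ h_{n+1}.
\]
Lemma \ref{elim} now gives \eqref{rec} again.

By Lemma \ref{block}, $b_n\ll M_n^2K^{-s}\|V\|_{B^s_{1,\infty}}$ in the deterministic case. In the random case we argue as before, with $2\mu=s-2\tau-2$. So $\sum b_n$ is small, with the stated probability in the second case.

Thus $h_n\to h$ in $C^1$. Also $y_n\to y$ in $C^1$, because $K|\zeta|_r\ll e_n$. The errors $Y_n$ and $E_n$ tend to zero uniformly. Hence $y$ is closed, $H(x,y(x))$ is constant, and $h^*(\omega+Qy)=\omega$. Since $s>2d$, the potential is $C^2$. By the Hamilton--Jacobi equation the graph of $y$ is invariant, and the flow on it projects to that of $\omega+Qy$.
\end{proof}

\end{document}
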